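\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\R{\mathbb R}\def\E{\mathbb E}
\def\cE{\mathcal E}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cB{\mathcal B}\def\cH{\mathcal H}\def\cL{\mathcal L}
\def\1{\mathbf 1}\def\eps{\varepsilon}\def\ks{\kappa_\star}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capac}{Cap}

\title{Metastability in the reversible inclusion process\\
for every vanishing diffusion parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ inclusion particles on a finite graph, with a reversible underlying walk and diffusion parameter $d_N\to0$. The condensate is known to move on the time-scales $1/d_N$, $N/d_N^2$ and $N^2/d_N^3$, provided that $d_N\log N\to0$ and that $d_N$ decays subexponentially. We remove the first hypothesis on every graph. The three time-scales persist, and so do the first two limiting chains. The third chain changes. Whenever $d_N=N^{-o(1)}$, we give a variational formula for its rates in terms of $\beta=\lim d_N\log N\in[0,\infty]$. The rates do depend on $\beta$, and they can depend on $d_N$ even when $\beta=0$. For exponentially small $d_N$ we find the exponential order of the transition times, and show that there can be arbitrarily many time-scales.
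\end{abstract}

\section{Introduction}

In the inclusion process, each particle at a site $a$ jumps to $b$ at rate $(d_N+\eta_b)r(a,b)$. Here $\eta_b$ is the number of particles at $b$, and $r$ is the kernel of a random walk. For small $d_N$ attraction prevails and the particles form a condensate \cite{GRV11}. Its motion was first described in \cite{GRV13}, for symmetric $r$.

For reversible $r$, Bianchi, Dommers and Giardin\`a \cite{BDG} identified the motion on the time-scale $1/d_N$. On linear chains they found two longer scales, $N/d_N^2$ and $N^2/d_N^3$, and they conjectured that the same three govern every graph. Kim treated general graphs in \cite{K1} for the second scale and in \cite{K2} for the third.

All these results assume $d_N\log N\to0$, which makes the condensate contain every particle. Beyond the first scale they also assume that $d_N$ decays subexponentially. Condensation itself only needs $d_N\to0$. One would therefore like to know whether the same three limiting chains appear for every sequence $d_N\to0$. We find the following.
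\begin{itemize}
\item The hypothesis $d_N\log N\to0$ is not needed for the first two chains, nor for the list of time-scales.
\item The third chain depends on $d_N$. We compute it on every graph when $d_N=N^{-o(1)}$, which covers all cases in which $d_N\log N$ has a nonzero limit.
\item Subexponential decay cannot be dropped. Without it, the transition times are given by a minimax formula, and the bound of three time-scales fails.
\end{itemize}

Section \ref{s2} contains the statements and an outline of the method. Section \ref{s3} studies the metastable sets. Sections \ref{s4}--\ref{s6} treat the three time-scales, and Section \ref{s7} treats exponentially small $d_N$.

\section{Model and results}\label{s2}

\subsection{Reversible inclusion process}

Let $r$ be the rates of an irreducible walk on a finite set $S$, with $r(a,a)=0$. We assume that $r$ is reversible for a measure $m$, normalized so that $\max m=1$. Put $c_{ab}=m_ar(a,b)$, and call $\{a,b\}$ an edge if $c_{ab}>0$. The \emph{ground sites} are the elements of $S_\star=\{m=1\}$. We write $S_0=S\setminus S_\star$ and assume $\ks=|S_\star|\ge2$. For $A\subseteq S$, let $\bar A$ be $A$ together with its neighbors.

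Write $d=d_N$ and let $e_a$ be the unit vectors. The process lives on $E_N=\{\eta\in\N^S:|\eta|=N\}$ and has generator
\[
L_NF(\eta)=\sum_{a,b}\eta_a(d+\eta_b)r(a,b)\,[F(\eta-e_a+e_b)-F(\eta)].
\]
It is reversible for $\mu_N=\pi/Z_N$, where
\[
\pi(\eta)=\prod_a w(\eta_a)m_a^{\eta_a},\qquad w=w_d,\qquad
w_\alpha(j)=\frac{\Gamma(j+\alpha)}{j!\,\Gamma(\alpha)} .
\]
We always assume $d_N\to0$. We call $d_N$ \emph{subexponential} if $\log d_N=o(N)$.

\subsection{Condensation and metastability}

Let $\ell=\lfloor dN\rfloor$. For $x\in S_\star$ define the metastable set
\[
\cE_N^x=\{\eta\in E_N:\ \eta_a=0\text{ for }a\in S_0,\ \ \eta_z\le\ell\text{ for }z\in S_\star\setminus\{x\}\}.
\]

\begin{proposition}\label{p:cond}
For $x\in S_\star$ we have $\mu_N(\cE_N^x)\to1/\ks$ and $\mu_N(Ne_x)\sim N^{-(\ks-1)d}/\ks$.
\end{proposition}

Set $X_N(t)=x$ if $\eta(t)\in\cE_N^x$, and give $X_N(t)$ a dummy value outside these sets. A \emph{start at $x$} is a sequence of laws on $\cE_N^x$ whose densities with respect to $\mu_N$ are uniformly bounded. The law $\mu_N(\cdot\,|\,\cE_N^x)$ is always a start at $x$. So is the point mass at $Ne_x$ when $d_N\log N$ is bounded.

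Let $\cP$ be a partition of $S_\star$ and let $K(I,J)=K(J,I)\ge0$ for distinct blocks $I,J$. Let $Y$ be the Markov chain on $\cP$ with rates $K(I,J)/|I|$. We say that the condensate \emph{follows $(\cP,K)$ on the time-scale $\theta=\theta(N)$} if the following holds for every start at every $x$, and all $0<t_1<\dots<t_n$. The vector $(X_N(\theta t_i))_i$ converges in law to the vector obtained by running $Y$ from the block of $x$ and picking, independently for each $i$, a uniform site in $Y(t_i)$. In particular, the time spent outside the metastable sets is negligible.

\subsection{Results}

\emph{Clusters} are the connected components of $S_\star$. \emph{Islands} are the components obtained by linking ground sites at distance at most two. Let $\cP_1,\cP_2,\cP_3$ be the partitions of $S_\star$ into sites, clusters and islands, and let $\cP_4=\{S_\star\}$. Put
\[
\theta_0=0,\qquad\theta_1=\frac1d,\qquad\theta_2=\frac N{d^2},\qquad
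\theta_3=\frac{N^2}{d^3},\qquad\theta_4=\infty .
\]
Let $K_1=r$. For distinct clusters $I,J$ let
\[
\varsigma_{IJ}(u)=\sum_{x\in I,\,y\in J}\ \sum_{a:\,c_{xa}c_{ya}>0}
\frac{c_{xa}c_{ya}}{(1-m_a)\,(c_{xa}u+c_{ya}(1-u))},\qquad
K_2(I,J)=\Big(\int_0^1\frac{du}{\varsigma_{IJ}(u)}\Big)^{-1},
\]
with $K_2(I,J)=0$ if the sum is empty. These are the constants found in \cite{K1}.

\begin{theorem}[The three time-scales]\label{t:scales}
Let $d_N\to0$, and in (ii)--(iv) let $d_N$ be subexponential.
\begin{itemize}
\item[(i)] On the time-scale $\theta_1$ the condensate follows $(\cP_1,K_1)$.
\item[(ii)] On the time-scale $\theta_2$ it follows $(\cP_2,K_2)$.
\item[(iii)] Every subsequence has a further subsequence along which, on the time-scale $\theta_3$, it follows $(\cP_3,K_3)$ for some $K_3$ defining an irreducible chain.
\item[(iv)] If $\theta_{k-1}\ll\theta\ll\theta_k$ with $1\le k\le4$, then on the time-scale $\theta$ it follows $(\cP_k,0)$.
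\end{itemize}
\end{theorem}

To identify $K_3$ we need a cell problem. Write
\[
\nabla_{ab}F(\xi)=F(\xi+e_a)-F(\xi+e_b).
\]
The sets $\bar H$, $H\in\cP_3$, are disjoint. For $p\in\R^{\cP_3}$ put $p_a=p_H$ if $a\in\bar H$, and $p_a=0$ if $a$ lies in no $\bar H$. For a union $A$ of clusters define
\begin{equation}\label{cell}
\cH(p,\chi)=\sum_{\{a,b\}}c_{ab}\sum_{i,j\ge0}m_a^im_b^j\,
\big[p_a-p_b+\nabla_{ab}\chi(ie_a+je_b)\big]^2,\qquad
Q_A(p)=\inf_\chi\cH(p,\chi).
\end{equation}
The infimum is over functions $\chi:\N^S\to\R$ that do not depend on the coordinates in $\bar A$.

Let $\beta\in[0,\infty]$ and let $I\ne J$ be islands. Pick $x\in I$ and $y\in J$ uniformly, and set $U_x=U_y=1$. For the other ground sites let $U_z\in[0,1]$ be independent, with
\begin{equation}\label{Ulaw}
\mathbf P(U_z\le s)=e^{-\beta(1-s)},\qquad 0\le s<1 .
\end{equation}
Write $U_B=\max_{z\in B}U_z$, and let $A$ be the union of the clusters $B$ with $U_B>0$. Call a random vector $p$ \emph{admissible} if $p_I=1$, $p_J=0$, and for every other island $H$ the variable $p_H$ is a square integrable function of
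\[
\Upsilon_H=\Big((U_B\vee2U_H)_{B\in\cP_2},\ (U_{H'}\vee U_H)_{H'\in\cP_3}\Big).
\]
Define
\begin{equation}\label{K3}
K_3^\beta(I,J)=6\,|I|\,|J|\inf_{p\text{ admissible}}\mathbf E\,[Q_A(p)] .
\end{equation}
For $\beta=\infty$ this is $6|I||J|\min\{Q_{S_\star}(p):p_I=1,\ p_J=0\}$.

\begin{theorem}[Rates on the third time-scale]\label{t:third}
Suppose that $d_N\to0$, $d_N=N^{-o(1)}$ and $d_N\log N\to\beta\in[0,\infty]$. Then on the time-scale $\theta_3$ the condensate follows $(\cP_3,K_3^\beta)$.
\end{theorem}

The assumption $d_N=N^{-o(1)}$ is automatic when $\beta>0$.

\begin{corollary}[Mean transition times]\label{c:mean}
In the setting of Theorem \ref{t:scales}(i), Theorem \ref{t:scales}(ii) or Theorem \ref{t:third}, take $k=1,2,3$ respectively. Let $I\in\cP_k$ satisfy $\sum_{J\ne I}K_k(I,J)>0$. Start from the last-exit distribution on $\bigcup_{x\in I}\cE_N^x$ relative to $\bigcup_{y\notin I}\cE_N^y$. Then the mean hitting time of the latter set is
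\[
(1+o(1))\,\frac{|I|\,\theta_k}{\sum_{J\ne I}K_k(I,J)} .
\]
\end{corollary}

The next result shows that the subsequence in Theorem \ref{t:scales}(iii) cannot be avoided.

\begin{proposition}[The third chain depends on $d_N$]\label{p:ex}
\leavevmode
\begin{itemize}
\item[(a)] On the path $1,\dots,7$ take $S_\star=\{1,4,7\}$, $c_{a,a+1}=1$, and $m$ constant on $S_0$. Then $K_3^\beta(\{1\},\{7\})$ is strictly increasing in $\beta$.
\item[(b)] On the path $1,\dots,6$ take $S_\star=\{1,2,3,6\}$, and put $q=c_{45}/((1-m_4)(1-m_5))$. If $d_N=(\log N)^{-2}$, then $K_3=18q$. If $d_N=N^{-2}$, then every subsequential limit satisfies $K_3<18q$.
\end{itemize}
\end{proposition}

Finally, let $\gamma\in(0,\infty]$ and $V_a=-\log m_a$. Consider a system of $n$ particles and a move between $\xi+e_a$ and $\xi+e_b$ along an edge $\{a,b\}$. Its \emph{spectators} are the occupied sites of $\xi$ other than $a$ and $b$. If there are $s$ of them, give the move the height
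\[
\gamma s+\frac1n\big(V\cdot\xi+V_a\vee V_b\big),\qquad\text{where }\infty\cdot0=0 .
\]
Let $\Gamma_n(x,y)$ be the least possible maximal height of a sequence of moves from $ne_x$ to $ne_y$. Put $\Gamma=\inf_n\Gamma_n$.

\begin{theorem}[Exponentially small $d_N$]\label{t:exp}
If $-N^{-1}\log d_N\to\gamma\in(0,\infty]$, then for distinct $x,y\in S_\star$
\[
\lim_{N\to\infty}\frac1N\log\big(d_N\,\E_{Ne_x}[\tau_{Ne_y}]\big)=\Gamma(x,y).
\]
Moreover $\gamma\wedge\Gamma_1\le\Gamma\le2\gamma\wedge\Gamma_1$.
\end{theorem}

For example, take a path whose sites lie alternately in $S_\star$ and $S_0$, with distinct values $V_a<\gamma$ on $S_0$. Two ground sites separated by $a$ have $\Gamma=V_a$. So there are $\ks-1$ different time-scales.

\subsection{Discussion}

\paragraph{The role of $\beta$.}
While mass passes from $x$ to $y$, another ground site $z$ holds about $N^{U_z}$ particles. An occupied site absorbs nearby particles and emits others, so it acts as a relay. An island $H$ equilibrates its total mass in time about $N^{2U_H}$. Its potential $p_H$ can respond only to what stays frozen for that long, and this information is $\Upsilon_H$.

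\paragraph{Comparison with earlier work.}
When $d_N\log N\to0$, the first two chains are those of \cite{BDG,K1}, and the third scale is the subject of \cite{K2}. For two ground sites, \eqref{cell} plays the role of the ladder-graph problem introduced in \cite{K2}. Both sequences in Proposition \ref{p:ex}(b) are subexponential and satisfy $d_N\log N\to0$. Hence a formula for the third rates that does not involve $d_N$ requires a further restriction on $d_N$ or on the graph. This bears on the general case outlined in \cite{K2}. It does not affect the case of two ground sites, which is the one proved there in detail.

\paragraph{What is not proved.}
For subexponential $d_N\le N^{-c}$ we do not compute $K_3$. For exponentially small $d_N$ we obtain only logarithmic asymptotics beyond the first scale. If $d_N\log N\to\infty$, the configuration $Ne_x$ is atypical and is not among our starts. As in \cite{K2}, convergence is that of finite-dimensional distributions.

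\subsection{Outline of the proof}

Capacities of single configurations are no longer adequate, so we work with the whole Dirichlet form,
\[
D_N(F)=\frac1{Z_N}\sum_{\xi\in E_{N-1}}\pi(\xi)\sum_{\{a,b\}}c_{ab}(d+\xi_a)(d+\xi_b)\,\nabla_{ab}F(\xi)^2 .
\]
Put $\lambda_N=\pi/(dZ_N)$ on $E_{N-1}$ and $G_{ab}=N\nabla_{ab}F$. We write $\lambda_N[\cdot]$ and $\mu_N[\cdot]$ for integrals. For $k=1,2,3$,
\begin{equation}\label{scaled}
\theta_kD_N(F)=\sum_{\{a,b\}}c_{ab}\,\lambda_N\Big[\frac{(d+\xi_a)(d+\xi_b)}{N^{3-k}d^{k-1}}\,G_{ab}^2\Big].
\end{equation}

Let $\nu=w/\sum_{j\le\ell}w(j)$ on $\{0,\dots,\ell\}$. Let $\langle F\rangle_x$ be the mean of $F$ over $\cE_N^x$ when the $\eta_z$, $z\in S_\star\setminus\{x\}$, are independent with law $\nu$. For $f\in\R^{S_\star}$ put $\iota f=\sum_xf_x\1_{\cE_N^x}$. Define
\[
\cQ_{\cP,K}(f)=\frac1\ks\sum_{\{I,J\}\subseteq\cP}K(I,J)(f_I-f_J)^2
\]
if $f$ is constant on blocks, and $\cQ_{\cP,K}(f)=\infty$ otherwise.

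The following lemma is the standard passage from Mosco convergence to semigroups \cite{Mo,KuS}. It is close in spirit to the resolvent approach of \cite{LMS}.

\begin{lemma}\label{l:mosco}
Let $\cQ$ be a nonnegative quadratic form on the functions that are constant on the blocks of $\cP$, extended by $\infty$. Assume:
\begin{itemize}
\item[(L)] if $\langle F_N\rangle\to f$ along a subsequence, then $\liminf\theta D_N(F_N)\ge\cQ(f)$ along it;
\item[(U)] for every $f$ there are $F_N$ with $\|F_N-\iota f\|_{L^2(\mu_N)}\to0$ and $\limsup\theta D_N(F_N)\le\cQ(f)$.
\end{itemize}
Then $\cQ=\cQ_{\cP,K}$ for some $K\ge0$, and the condensate follows $(\cP,K)$ on the time-scale $\theta$.
\end{lemma}

\begin{proof}
Give $S_\star$ the uniform probability. Let $\Pi$ be the projection onto block-constant functions, and let $\cL$ be the generator of $\cQ$.

The function $F_N=(1-\theta L_N)^{-1}\iota g$ is uniformly bounded and minimizes $\|F-\iota g\|^2+\theta D_N(F)$. Along a subsequence, $\langle F_N\rangle\to f$. By \eqref{prod} below,
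\[
\|F_N-\iota g\|^2=\|F_N-\iota f\|^2+\|f-g\|^2+o(1).
\]
By (U), the minimal values are asymptotically at most $\min(\|\cdot-g\|^2+\cQ)$. Together with (L), this forces $f=(1-\cL)^{-1}\Pi g$ and $\|F_N-\iota f\|\to0$.

By iteration, all powers of the resolvent converge. For $t>0$, the function $e^{-ts}$ is a uniform limit on $[0,\infty)$ of polynomials in $(1+s)^{-1}$ without constant term. Hence
\[
\|e^{t\theta L_N}\iota g-\iota e^{t\cL}\Pi g\|\to0 .
\]
The limit semigroup preserves positivity and constants, which gives the form of $\cQ$. The Markov property then gives convergence of the finite-dimensional distributions in $L^2(\mu_N)$, as functions of the initial configuration. This suffices for initial laws of bounded density.
\end{proof}

As in \cite{BDG}, the lower bounds come from tubes of configurations joining two condensates, and the upper bounds from test functions. The new ingredients are an oscillation inequality valid for all $d_N$, and a multiscale limit in the variables $\log\eta_z/\log N$. The latter adapts the idea of reiterated homogenization \cite{AB}. Constants $c,C>0$ do not depend on $N$, and $N$ is always large.

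\section{Metastable sets}\label{s3}

\subsection{The stationary measure}

We have $\sum_jw_\alpha(j)s^j=(1-s)^{-\alpha}$, so $w_\alpha*w_{\alpha'}=w_{\alpha+\alpha'}$. Let
\[
W(j)=\sum_{i\le j}w(i)=\prod_{i=1}^j(1+d/i).
\]
Uniformly in $j$,
\begin{equation}\label{w}
(d+j)w(j)=dW(j),\qquad W(j)=(j+1)^de^{O(d)},\qquad
w_\alpha(j)=\alpha j^{\alpha-1}e^{O(\alpha)}\quad(j\ge1,\ \alpha\le1).
\end{equation}
Since $d^d\to1$, we get $W(\ell)\sim W(N)\sim N^d$. We also have $cd\le\pi(\xi+e_a)/\pi(\xi)\le1$. Fix $s_0>1$ with $s_0m_a<1$ on $S_0$. Then
\begin{equation}\label{tail}
\sum_{0\ne\rho\in\N^{S_0}}\pi(\rho)s_0^{|\rho|}=\prod_{a\in S_0}(1-m_as_0)^{-d}-1=O(d).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:cond}]
We have $Z_N=\sum_{\rho\in\N^{S_0}}\pi(\rho)w_{\ks d}(N-|\rho|)$. For $|\rho|<N$ the last factor is at most $C(1+|\rho|)w_{\ks d}(N)$. The terms with $|\rho|=N$ sum to $O(ds_0^{-N})$. So \eqref{tail} gives
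\[
Z_N\sim w_{\ks d}(N)\sim\ks dN^{\ks d-1}.
\]
Hence, uniformly in $\eta\in\cE_N^x$,
\begin{equation}\label{prod}
\mu_N(\eta)\sim\frac1\ks\prod_{z\in S_\star\setminus\{x\}}\nu(\eta_z).
\end{equation}
Both claims follow.
\end{proof}

For distinct $x,y\in S_\star$, the \emph{$xy$-tube} consists of the $\xi$ for which $u=\xi_x/N$ lies in a fixed compact subset of $(0,1)$, and $\xi_z\le\ell$ at all other ground sites $z\ne y$. For fixed $\rho=\xi|_{S_0}$, \eqref{w} gives, uniformly on the tube,
\begin{equation}\label{tube}
\lambda_N(\xi)\sim\frac{\pi(\rho)}{\ks Nu(1-u)}\prod_{z\in S_\star\setminus\{x,y\}}\nu(\xi_z).
\end{equation}
The same formula holds for $\mu_N/d$. Let $\cB_\eps=\{\xi:\max_{z\in S_\star}\xi_z\le(1-\eps)N\}$.

\begin{lemma}\label{l:bulk}
For $|\rho|\le\eps N/2$ we have $\lambda_N(\cB_\eps,\ \xi|_{S_0}=\rho)\le C_\eps\pi(\rho)$. For fixed $\rho$, all but $o(1)\pi(\rho)$ of this mass lies in tubes. If $d$ is subexponential, then $\lambda_N(|\rho|>\eps N/2)$ is smaller than every power of $d/N$.
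\end{lemma}

\begin{proof}
In the first case, two ground sites $x,y$ each hold at least $\eps N/(3\ks)$ particles. With the other coordinates fixed, the sum of $w(\xi_x)w(\xi_y)$ is at most $C_\eps d^2N^{2d-1}$. Summing over the other ground coordinates gives a factor of at most $W(N)^{\ks-2}$. Only a vanishing fraction of this factor comes from values above $\ell$. Now divide by $dZ_N$.

By \eqref{tail}, the last quantity in the lemma is at most $CNd^{-2}s_0^{-\eps N/2}$.
\end{proof}

Combining this with \eqref{w} and \eqref{tail} gives the following \emph{averaging rule} for subexponential $d$. Consider a $\lambda_N$-integral over $\cB_\eps$ of a function bounded by a polynomial in $|\rho|$. In the limit only tubes contribute, and for distinct $a,b\in S_0$:
\begin{itemize}
\item with no extra weight, the terms $\rho\ne0$ contribute $O(d)$;
\item with the weight $(d+\xi_a)/d$, only $\rho=ie_a$ survives, with mass $m_a^i$;
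\item with the weight $(d+\xi_a)(d+\xi_b)/d^2$, only $\rho=ie_a+je_b$ survives, with mass $m_a^im_b^j$.
\end{itemize}

\subsection{An oscillation inequality}

Let $z\ne v$ be sites and $k=\dist(z,v)\wedge3$. Telescoping along a shortest path at fixed $\xi$ gives
\begin{equation}\label{move}
D_N(F)\ge\frac c{Z_N}\sum_\xi\pi(\xi)\,q_k(\xi)\,\nabla_{zv}F(\xi)^2,
\end{equation}
where $q_1=(d+\xi_z)(d+\xi_v)$, $q_2=d\,(d+\xi_z\wedge\xi_v)$ and $q_3=d^2$.

Now let $z,v$ be ground sites. The \emph{$zv$-line} through $\eta$ consists of the configurations that agree with $\eta$ off $\{z,v\}$. For $M\ge1$, let $\osc_M(\eta)$ be the oscillation of $F$ on the part of this line where $z$ holds at most $M$ particles.

\begin{lemma}\label{l:osc}
Put $n=\eta_z+\eta_v$, and let $t_1=(1\wedge\frac Mn)/d$, $t_2=M/d^2$, $t_3=M^2/d^3$. Then
\[
\mu_N\big[\1\{\eta_z\le M\}\,\osc_M^2/t_k\big]\le C\,D_N(F).
\]
\end{lemma}

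\begin{proof}
Fix a line with $n\ge1$, put $M'=M\wedge n$, and drop the common weight of the other sites. Consider the step with $\xi_z=j<M'$ and $\xi_v=j'=n-1-j$. By \eqref{w}, its conductance in \eqref{move} is at least $cW(j)W(j')/R_k$, where
\[
R_1=d^{-2},\qquad R_2=nd^{-3},\qquad R_3=M'nd^{-4}.
\]
So the segment has resistance at most $CR_kM'^{\,1-d}n^{-d}$.

The weight of the segment is $\sum_{j\le M'}w(j)w(n-j)\le CM'^{\,d}\,d\,n^{d-1}$. For $M'\le n/2$ this is direct, and otherwise we bound the sum by $w_{2d}(n)$. The product of weight and resistance is thus at most $CR_kdM'/n\le Ct_k$. Apply Cauchy--Schwarz on each line and sum over the lines.
\end{proof}

Permutations of the ground coordinates preserve $\mu_N$. A permutation $\sigma$ that preserves each block of $\cP_{k+1}$ is a product of transpositions of sites with $\dist\wedge3\le k$. Taking $M=N$ in the lemma, we obtain
\begin{equation}\label{swap}
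\mu_N[(F\circ\sigma-F)^2]\le C\theta_kD_N(F),\qquad
|\langle F\rangle_x-\langle F\rangle_{\sigma x}|^2\le C\theta_kD_N(F).
\end{equation}

\subsection{Profiles}

Let $\phi_N^{xy}(j/N)$ be the mean of $F$ under the following law. There are $j$ particles at $x$, the set $S_0$ is empty, the ground sites other than $x,y$ are independent with law $\nu$, and the remaining particles are at $y$. We interpolate linearly in $j$. Then $(\phi_N^{xy})'$ is the $\nu$-average of $G_{xy}$ on the tube.

\begin{lemma}\label{l:prof}
Let $k\in\{1,2,3\}$, $\theta_kD_N(F_N)\le C$ and $\langle F_N\rangle\to f$. Then $f$ is constant on the blocks of $\cP_k$. Moreover, along a subsequence, for distinct blocks $I,J$ there is a function $\phi^{IJ}$ with $\phi^{IJ}(0+)=f_J$ and $\phi^{IJ}(1-)=f_I$ such that
\[
\phi_N^{xy}\to\phi^{IJ}\quad\text{weakly in }H^1_{\rm loc}(0,1)
\]
for all $x\in I$ and $y\in J$ with $\dist(x,y)\wedge3=k$.
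\end{lemma}

\begin{proof}
The first claim follows from \eqref{swap}. By \eqref{move} and \eqref{tube}, the derivative $(\phi_N^{xy})'$ is bounded in $L^2_{\rm loc}$.

Apply Lemma \ref{l:osc} with $M=\lceil\eps N\rceil$ to the $xy$-lines that meet $\cE_N^y$. With \eqref{prod} this gives
\[
|\phi_N^{xy}(\eps)-\langle F_N\rangle_y|^2\le C\eps ,
\]
and the same argument applies at the other end. We obtain compactness and the boundary values.

Finally, let $k\ge2$, $x'\in I$ and $y'\in J$. By \eqref{tube} and \eqref{swap}, the squared $L^2_{\rm loc}$ distance between $\phi_N^{xy}$ and $\phi_N^{x'y'}$ is at most $C\theta_{k-1}/(d\theta_k)=C/N$. So the limit depends only on $I$ and $J$.
\end{proof}

In proving (L) we may always assume that the energies are bounded, so this lemma applies. In proving (U) it suffices to come within an arbitrary $\delta>0$, by a diagonal argument.

\section{Dynamics of the condensate on the first time-scale}\label{s4}

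\subsection{Lower bound on the Dirichlet form}

For each edge $\{x,y\}\subseteq S_\star$, keep in \eqref{scaled} only the $xy$-tube with $\rho=0$. By \eqref{tube}, Jensen's inequality and Lemma \ref{l:prof},
\[
\liminf\theta_1D_N(F_N)\ge\frac1\ks\sum_{\{x,y\}}c_{xy}\int_0^1(\phi^{xy})'^{\,2}\,du\ge\cQ_{\cP_1,K_1}(f).
\]

\subsection{Upper bound on the Dirichlet form}

Take $F=\sum_{x\in S_\star}f_x\eta_x/N$. By \eqref{w}, the sum $\sum_\xi\pi(\xi)(d+\xi_a)(d+\xi_b)$ equals $d^2$ times the coefficient of $s^{N-1}$ in
\[
(1-m_as)^{-1}(1-m_bs)^{-1}\prod_{z\in S}(1-m_zs)^{-d}.
\]
If $a,b\in S_\star$, this coefficient is at most
\[
(1+O(d))\,w_{2+\ks d}(N)\sim N^{1+\ks d}.
\]
Otherwise it is at most $Cw_{1+\ks d}(N)=O(N^{\ks d})$. Hence $\limsup\theta_1D_N(F)\le\cQ_{\cP_1,K_1}(f)$.

The function $F$ is bounded and tends to $f_x$ uniformly on $\cE_N^x$. So (U) holds, and Lemma \ref{l:mosco} proves Theorem \ref{t:scales}(i).

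\section{Dynamics of the condensate on the second time-scale}\label{s5}

\subsection{Lower bound on the Dirichlet form}

Let $x\in I$ and $y\in J$ lie in distinct clusters and have a common neighbor $a$. Then $a\in S_0$. Keep in \eqref{scaled} the edges $\{x,a\}$ and $\{a,y\}$ on the $xy$-tube with $\rho=je_a$. By \eqref{tube}, these terms equal
\[
\frac{1+o(1)}\ks\int\frac{m_a^j}{u(1-u)}\;E_\nu\big[c_{xa}u\,G_{xa}^2+c_{ya}(1-u)\,G_{ay}^2\big]\,du .
\]
Let $\phi_{N,j}$ be the profile defined with $j$ particles at $a$. Then $E_\nu G_{ay}=N(\phi_{N,j+1}-\phi_{N,j})$ at the lattice points. Hence all the $\phi_{N,j}$ converge to $\phi^{IJ}$ in $L^2_{\rm loc}$.

We also have $E_\nu[G_{xa}+G_{ay}]=\phi_{N,j}'$. By the series law and Jensen's inequality, the integrand is at least
\[
\frac{m_a^jc_{xa}c_{ya}}{c_{xa}u+c_{ya}(1-u)}\,\phi_{N,j}'^{\,2}.
\]
Different choices of $(\{x,y\},a,j)$ use different terms of \eqref{scaled}. Lower semicontinuity and Cauchy--Schwarz now give
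\[
\liminf\theta_2D_N(F_N)\ge\frac1\ks\sum_{\{I,J\}}\int_0^1\varsigma_{IJ}\,(\phi^{IJ})'^{\,2}\,du\ge\cQ_{\cP_2,K_2}(f).
\]

\subsection{Upper bound on the Dirichlet form}

For each pair of clusters choose a smooth $\phi^{IJ}$, equal to $f_J$ near $0$ and to $f_I$ near $1$, with
\[
\int\varsigma_{IJ}(\phi^{IJ})'^{\,2}\le K_2(I,J)(f_I-f_J)^2+\delta .
\]
Choose a smooth function $h$ on $\R^{S_\star}$ that depends only on the cluster sums and is constant near each $e_x$. We require $h(ue_x+(1-u)e_y)=\phi^{IJ}(u)$ for $x\in I$ and $y\in J$.

For $a\in S_0$ choose a smooth $g_a$ that vanishes near each $e_x$. On each segment $\{ue_x+(1-u)e_y\}$ we require
\[
g_a=\frac{c_{xa}u\,\partial_xh+c_{ya}(1-u)\,\partial_yh}{c_{xa}u+c_{ya}(1-u)}\qquad(0/0=0).
\]
This is possible because these prescriptions vanish near the endpoints. With $v=\eta|_{S_\star}/N$, put
\[
F=h(v)+\frac1N\sum_{a\in S_0}\eta_a\,g_a(v).
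\]
This function is bounded and equals $f_x$ on $\cE_N^x$. Its gradients vanish outside some $\cB_\eps$. We apply the averaging rule to each type of edge.
\begin{itemize}
\item On an edge inside $S_\star$ we have $G=O(|\rho|/N)$. The contribution to \eqref{scaled} is $O(1/N)$.
\item On an edge inside $S_0$ we have $G=O(1)$. The contribution is $O(d/N)$.
\item On an edge $\{x,a\}$ with $x\in S_\star$ and $a\in S_0$, we have $G_{xa}=\partial_xh-g_a+O((1+|\rho|)/N)$.
\end{itemize}
On the $xy$-tube, the edges $\{x,a\}$ and $\{y,a\}$ therefore contribute, in the limit,
\[
\frac1\ks\int_0^1\frac{c_{xa}u(\partial_xh-g_a)^2+c_{ya}(1-u)(\partial_yh-g_a)^2}{(1-m_a)\,u(1-u)}\,du .
\]
The other edges contribute nothing on this tube. Since $\partial_xh-\partial_yh=(\phi^{IJ})'$, the total is $\ks^{-1}\sum\int\varsigma_{IJ}(\phi^{IJ})'^{\,2}$. This proves (U), and with it Theorem \ref{t:scales}(ii).

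\section{Dynamics of the condensate on the third time-scale}\label{s6}

\subsection{Proof of Theorem \ref{t:scales}(iii) and (iv)}\label{s61}

Fix an order $(I,J)$ on each pair of islands. Let $f$ be constant on islands. Choose smooth functions $\phi^{IJ}$, equal to $f_J$ near $0$ and to $f_I$ near $1$, such that
\begin{equation}\label{six}
\int_0^1\frac{(\phi^{IJ})'^{\,2}}{u(1-u)}\,du\le6(f_I-f_J)^2+\delta .
\end{equation}
By Cauchy--Schwarz, $6(f_I-f_J)^2$ is the infimum of this integral for the given boundary values.

Let $n_H=\eta(\bar H)$ be the number of particles in $\bar H$. Choose a smooth $h$ on $\R^{\cP_3}$ with $h(v)=\phi^{IJ}(v_I)$ near each segment $[e_I,e_J]$, and put $F^0=h(n/N)$. Moves along edges that touch $S_\star$ do not change $n$. On the other edges, $G$ is bounded and vanishes outside some $\cB_\eps$. By the averaging rule, $\theta_3D_N(F^0)\le C$.

Part (iv) follows from Lemma \ref{l:mosco}. Condition (L) is given by \eqref{swap}. For (U) we use the test functions of level $k$, or constants if $k=4$.

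For (iii), let $\cQ_N(f)$ be the minimum of $\theta_3D_N(F)$ subject to $|I|^{-1}\sum_{x\in I}\langle F\rangle_x=f_I$ for all islands $I$. These quadratic forms are bounded, as $F^0$ shows. So they converge along a subsequence to a form $\cQ$. Condition (L) holds by construction and \eqref{swap}.

The Efron--Stein inequality and Lemma \ref{l:osc} with $M=\ell$ give
\[
\langle F^2\rangle_x-\langle F\rangle_x^2\le Cd^2\,\theta_3D_N(F).
\]
This is trivial if $\ell=0$. Combined with \eqref{swap}, it shows that the minimizers, truncated at $\pm\max|f|$, satisfy (U). Finally, \eqref{swap} gives $\cQ(f)\ge c(f_I-f_J)^2$ for all $I,J$. So the limiting chain is irreducible.\qed

\subsection{The cell problem}

Edges that touch $A$ contribute nothing to \eqref{cell}, and $\cH(p,0)<\infty$. If an island $H$ does not meet $A$, then the term with $p_H$ can be absorbed in $\chi$. So $Q_A(p)$ does not depend on $p_H$.

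\begin{lemma}\label{l:cell}
The function $Q_A$ is a quadratic form. For each $\delta>0$ there are finitely supported functions $\chi_{A,H}$ on $\N^{S\setminus\bar A}$ such that, for all $p$,
\[
\cH\Big(p,\sum_Hp_H\chi_{A,H}\Big)\le Q_A(p)+\delta|p|^2 .
\]
\end{lemma}

\begin{proof}
The number $Q_A(p)$ is a squared distance in a weighted $\ell^2$ space. It is the distance from a vector that depends linearly on $p$ to the closure of the gradients of the allowed functions $\chi$. Orthogonal projection is linear. So it suffices to show that finitely supported $\chi$ are dense for the seminorm $\cH(0,\cdot)^{1/2}$.

By truncation we may assume that $\chi$ is bounded. Let $j$ be the number of particles outside $\bar A$, and put $\alpha_M=(1-j/M)_+$. Only edges from $\bar A\setminus A\subseteq S_0$ to the outside change $j$. Their total conductance at each level $j$ is bounded. Hence $\cH(0,\alpha_M)=O(1/M)$, and $\chi\alpha_M\to\chi$ in the seminorm.
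\end{proof}

In the next two subsections we assume the hypotheses of Theorem \ref{t:third}. Powers of $d$ are then $N^{o(1)}$.

Put $U_z(\xi)=\log(1+\xi_z)/\log N$. Consider points $\omega=(x,y,u,U)$, where $x\in I$ and $y\in J$ for one of the ordered pairs $(I,J)$. Give them the measure
\[
\Lambda=\frac1\ks\sum_{(x,y)}\frac{du}{u(1-u)}\,\mathbf P^{xy}(dU),
\]
where $\mathbf P^{xy}$ is the law in \eqref{Ulaw} given $x$ and $y$. Call $z$ \emph{occupied} if $U_z>0$.

By \eqref{w}, $\nu(0)\to e^{-\beta}$ and $\nu([0,N^s])\to e^{-\beta(1-s)}$ for $0<s<1$. So by \eqref{tube}, $\Lambda$ is the limit of $\lambda_N$ on these tubes, and $\supp\xi$ converges jointly to the set of occupied sites.

\subsection{Lower bound on the Dirichlet form}

Let $F=F_N$ satisfy $\theta_3D_N(F)\le C$ and $\langle F\rangle\to f$. We pass to subsequences freely. By \eqref{move}, $\lambda_N[G_{ab}^2]\le C$ for all sites $a,b$.

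A \emph{test function} has the form
\[
\psi=\1\{\supp\xi=O\}\,\psi_0(\xi/N,U(\xi)),\qquad x,y\in O\subseteq S_\star .
\]
Here $\psi_0$ is Lipschitz. On its support, $\xi/N$ is near a point of the open segment $(e_x,e_y)$, and the $U_z$, $z\in O$, are bounded away from $0$. Viewed as functions of $\omega$, test functions span a dense subspace of $L^2(\Lambda)$.

Write $R_N\rightharpoonup R$ if $\lambda_N[\psi R_N]\to\int\psi R\,d\Lambda$ for all test functions $\psi$. Sequences bounded in $L^2(\lambda_N)$ have such limits along subsequences, and the norm is lower semicontinuous. For occupied $z,v$, let $P_{zv}$ be the limit of $G_{zv}$.

Suppose that $z,v\in O$ and that $U_z,U_v\ge s$ on $\supp\psi$. A shift by $e_z-e_v$ changes $\psi\lambda_N$ by $O(N^{-s})\lambda_N$. Summation by parts gives
\begin{equation}\label{shift}
\big|\lambda_N\big[\psi\cdot(R(\xi+e_z-e_v)-R(\xi))\big]\big|\le CN^{-s}\|R\| ,
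\end{equation}
where $\|R\|$ is the $L^2(\lambda_N)$ norm on $\supp\psi$ and its shift.

\paragraph{Step 1: an occupied cluster absorbs its neighbors.}
Let $B$ be a cluster, $z\in B$, $a,b\in\bar B$ and $\delta>0$. We claim that for some $c>0$
\begin{equation}\label{glue}
\lambda_N\big[G_{ab}^2\,\1\{\xi_z\ge N^\delta\}\big]\le N^{-c}.
\end{equation}
By telescoping, we may assume that $\{a,b\}$ is an edge with $b\in B$. We use induction on the distance from $z$ to $b$ within $B$. For $z=b$ the claim is immediate from \eqref{scaled}.

Otherwise let $v\in B$ be a neighbor of $z$ that is closer to $b$, and put $M=\lceil N^{\delta/2}\rceil$. The induction hypothesis covers the configurations with $\xi_v\ge M$.

Suppose that $\xi_v<M$. On the $vz$-line through $\xi$, consider $\Sigma=\{\xi_v\le2M\}$ and $\Sigma'=\{M\le\xi_v\le2M\}$. By \eqref{w}, $\lambda_N(\Sigma')\ge cd\,\lambda_N(\Sigma)$. Now $G_{ab}(\xi)^2$ is at most twice the $\lambda_N$-average of $G_{ab}^2$ over $\Sigma'$, plus twice the squared oscillation of $G_{ab}$ on $\Sigma$.

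The averages contribute at most $Cd^{-1}\lambda_N[G_{ab}^2\1\{\xi_v\ge M\}]$, which is polynomially small by induction. The oscillation is at most $N\osc_{2M+1}(\xi+e_a)+N\osc_{2M+1}(\xi+e_b)$. Since
\begin{equation}\label{comp}
\lambda_N(\xi)\le Cd^{-2}\mu_N(\xi+e_a)\qquad\text{for all }a\in S,
\end{equation}
Lemma \ref{l:osc} with $k=1$ bounds its contribution by $CMN^{-\delta}$. This proves \eqref{glue}.

\paragraph{Step 2: the slopes are admissible.}
For ground sites $z\ne v$ and $k=\dist(z,v)\wedge3$, consider two operations $\tau$ on $\omega$.
\begin{itemize}
\item If $z,v$ lie in the same island, \emph{swap} them. The cost is $(k-1)(U_z\vee U_v)$.
\item If $0<U_z<U_v$, \emph{erase $z$ into $v$}, that is, set $U_z=0$. The cost is $(k-1)U_z$.
\end{itemize}
Both operations map $\Lambda$ to a measure that is absolutely continuous with respect to $\Lambda$. Erasures occur only when $0<\beta<\infty$.

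Let $z_1,z_2$ be occupied sites that are not erased, and let $\tau z_i$ be their new positions. We claim that almost everywhere
\begin{equation}\label{inv}
P_{z_1z_2}(\omega)=P_{\tau z_1,\tau z_2}(\tau\omega)\qquad\text{if the cost is less than }2(U_{z_1}\wedge U_{z_2}).
\end{equation}
Let $T$ be the map on configurations that swaps the two occupation numbers, or moves all the particles of $z$ to $v$. Put $R(\xi)=N(F-F\circ T)(\xi+e_{z_2})$. Then
\[
G_{z_1z_2}(\xi)-G_{\tau z_1,\tau z_2}(T\xi)=R(\xi+e_{z_1}-e_{z_2})-R(\xi).
\]
Take $\psi$ with small support, on which the cost is at most $t$ and $U_{z_i}\ge s>t/2$. For an erasure we also keep $U_v-U_z$ bounded below. Lemma \ref{l:osc} and \eqref{comp} give $\|R\|^2\le N^{t+o(1)}$. By \eqref{shift}, the integral of the last display against $\psi\lambda_N$ tends to $0$.

It remains to see that $G_{\tau z_1,\tau z_2}\circ T\rightharpoonup P_{\tau z_1,\tau z_2}\circ\tau$. For a swap this follows from the invariance of $\lambda_N$. For an erasure, the image of $\psi\lambda_N$ under $T$ has, on $\{\xi_z=0\}$, the $\lambda_N$-density
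\[
\sum_jw(j)\,\frac{w(\xi_v-j)}{w(\xi_v)}\,\psi(\xi+je_z-je_v).
\]
This is uniformly approximated by the test function obtained by integrating $\psi_0$ in $U_z$ against $\beta e^{\beta U_z}dU_z$. That is exactly the $\Lambda$-density of the image of $\psi\Lambda$ under $\tau$. So \eqref{inv} holds.

Next we show that $P_{zv}=0$ for occupied $z,v$ in the same island. If $\dist(z,v)\le2$, this follows from \eqref{move}. In general, we use induction on the number of links needed to join them, a link being a pair of ground sites at distance at most two. Say $U_z\le U_v$, and let $z'$ follow $z$ on a shortest chain to $v$. If $z'$ is occupied, then $P_{zv}=P_{zz'}+P_{z'v}=0$. If it is not, swap $z$ and $z'$ at cost at most $U_z$, and use \eqref{inv}.

We may therefore define $\tilde p_H=P_{zy}$ for any occupied $z\in H$. We set $\tilde p_H=0$ if $U_H=0$. Note that $\tilde p_J=0$.

We claim that $\tilde p_H$ is a function of $u$ and $\Upsilon_H$. If $\beta=\infty$, then all $U_z$ equal $1$, and swaps show that $\tilde p_H$ depends only on $u$.

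Let $\beta<\infty$ and $s=U_H>0$. Call the site with the largest $U_z$ in an occupied island its \emph{leader}. Ties have measure zero. Apply \eqref{inv} to the leaders of $H$ and $J$, with the following operations. Each has cost less than $2s$.
\begin{enumerate}
\item Erase into $y$ every occupied site with $U_z<s$.
\item Take the occupied non-leaders with $U_z<2s$ in increasing order. Move each along links towards its leader, by swaps with unoccupied sites. When it is linked to an occupied site, which is necessarily larger, erase it there.
\item In each cluster, erase in the same way all sites but the largest, and move the largest to a fixed site of the cluster. These operations have cost $0$.
\item A leader with $U_z<2s$ is now alone in its island. Move it to a fixed site of the island.
\end{enumerate}
The resulting point is determined by $u$ and $\Upsilon_H$, which proves the claim.

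In particular $\tilde p_I=P_{xy}$ depends only on $u$. Its average over $U$ is the weak limit of $(\phi_N^{xy})'$. Hence $\tilde p_I=(\phi^{IJ})'(u)$, with $\phi^{IJ}$ as in Lemma \ref{l:prof}.

\paragraph{Step 3: the cell problem appears.}
Fix $x,y$ and $O$, and let $A$ be the union of the clusters that meet $O$. For fixed $\rho\in\N^S$ put
\[
\xi^\rho=\xi+\rho-|\rho|e_y,\qquad\Phi^\rho(\xi)=N\,[F(\xi^\rho+e_y)-F(\xi+e_y)].
\]
Then $\Phi^{\rho+e_y}=\Phi^\rho$ and $\Phi^{\rho+e_a}-\Phi^{\rho+e_b}=G_{ab}(\xi^\rho)$. Since $\lambda_N(\xi)\le C_\rho d^{-|\rho|}\lambda_N(\xi^\rho)$, telescoping gives $\|\Phi^\rho\|\le N^{o(1)}$.

Let $a\in\bar B$, where the cluster $B\subseteq A$ contains $z\in O$. Then
\[
\Phi^{\rho+e_a}-\Phi^\rho=G_{az}(\xi^\rho)+G_{zy}(\xi)+\big[\Phi^\rho(\xi+e_z-e_y)-\Phi^\rho(\xi)\big].
\]
The first term tends to $0$ by \eqref{glue}, and the last tends weakly to $0$ by \eqref{shift}. Thus
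\begin{equation}\label{bond}
\Phi^{\rho+e_a}-\Phi^\rho\rightharpoonup\tilde p_a\qquad(a\in\bar A).
\end{equation}

Now let $\{a,b\}$ be an edge disjoint from $A$, and let $\rho=ie_a+je_b$. On the support of a test function we have $\xi_a=\xi_b=0$, so
\[
\lambda_N(\xi^\rho)(d+i)(d+j)\sim d^2m_a^im_b^j\,\lambda_N(\xi).
\]
For finitely many test functions and large $N$, different triples $(\xi,\{a,b\},\rho)$ give different terms of \eqref{scaled}. Hence $G_{ab}(\xi^\rho)$ has a weak limit $g_{ab}^\rho$, and
\begin{equation}\label{lsc}
\liminf\theta_3D_N(F)\ge\int\sum_{\{a,b\}\cap A=\emptyset}c_{ab}\sum_{i,j}m_a^im_b^j\,\big(g_{ab}^{ie_a+je_b}\big)^2\,d\Lambda .
\end{equation}

Make $\N^S$ into a graph. Join $\rho+e_a$ to $\rho+e_b$ for the edges and the $\rho$ just considered. Also join $\rho$ to $\rho+e_a$ for all $\rho$ and all $a\in\bar A$. The increments of $\rho\mapsto\Phi^\rho$ sum to zero around each loop. There are countably many loops, so for almost every $\omega$ the same holds for their weak limits. These limits are therefore the increments of a function $\Phi$ on $\N^S$.

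By \eqref{bond}, $\chi(\rho)=\Phi(\rho)-\sum_a\tilde p_a\rho_a$ does not depend on the coordinates in $\bar A$. So the integrand in \eqref{lsc} equals $\cH(\tilde p,\chi)$, which is at least $Q_A(\tilde p)$.

By Step 2, for almost every $u$ with $(\phi^{IJ})'(u)\ne0$, the vector $\tilde p/(\phi^{IJ})'(u)$ is admissible. Therefore
\[
\liminf\theta_3D_N(F)\ge\frac1\ks\sum_{(I,J)}\frac{K_3^\beta(I,J)}6\int_0^1\frac{(\phi^{IJ})'^{\,2}}{u(1-u)}\,du\ge\cQ_{\cP_3,K_3^\beta}(f).
\]
This is (L).

\subsection{Upper bound on the Dirichlet form}

Take $\phi^{IJ}$, $h$ and $n$ as in Section \ref{s61}. Choose smooth functions $g_{IJ}$ on $\R^{\cP_3}$ such that $g_{IJ}(v)=(\phi^{IJ})'(v_I)$ near $[e_I,e_J]$, and $g_{IJ}=0$ near all the other segments.

For each pair $(I,J)$ choose an admissible $p$ within $\delta$ of the infimum in \eqref{K3}. By density in $L^2$, we may take each $p_H$ to be a bounded Lipschitz function of $\Upsilon_H$. Choose the $\chi_{A,H}$ of Lemma \ref{l:cell} so that the error has expectation at most $\delta$. Then, for a small $\eps>0$, replace $U_B\vee2U_H$ by $U_B\vee(2U_H+\eps)$ in the argument of $p_H$. This changes $p$ by $O(\eps)$.

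We evaluate $p$ on configurations by setting
\[
U_B=\frac{\log(1+\eta(B))}{\log N}\quad\text{in the cluster entries},\qquad
U_H=\frac{\log(1+n_H)}{\log N}\quad\text{for islands}.
\]
Let $\vartheta$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $[0,\eps]$ and to $1$ on $[2\eps,\infty)$. Put $\vartheta_A=\prod_{B\subseteq A}\vartheta(U_B)$, where the product is over clusters. Our test function is
\[
F=h(n/N)+\frac1N\sum_{(I,J)}g_{IJ}(n/N)\Big[\sum_{H\ne I,J}n_Hp_H+\sum_A\vartheta_A\sum_Hp_H\chi_{A,H}\Big].
\]
It is bounded and equals $f_x$ on $\cE_N^x$. Its gradients vanish outside some $\cB_{\eps'}$.

We first show that the gradients of $p_H$ and $\vartheta_A$ are negligible.
\begin{itemize}
\item An edge inside $S_\star$ changes neither function.
\item An edge inside $S_0$ changes only $n$. Island masses enter $p_H$ through maxima with $U_H$. Hence $(1+n_H)|\nabla p_H|=O(1/\log N)$, and $\nabla\vartheta_A=0$.
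\item An edge $\{z,a\}$ with $z\in B\in\cP_2$ and $a\in S_0$ changes only $U_B$, by $O(1/(1+\xi(B)))$. This affects $p_H$ only if $2+\xi(B)\ge(1+n_H)^2N^\eps$. It affects $\vartheta_A$ only if $2+\xi(B)\ge N^\eps$. Hence
\[
(d+\xi_z)\big[(1+n_H)^2(\nabla p_H)^2+(\nabla\vartheta_A)^2\big]\le CN^{-\eps}.
\]
By the averaging rule, these terms contribute $O(N^{-\eps}/d)=o(1)$ to \eqref{scaled}.
\end{itemize}
The gradient of $g_{IJ}$ is nonzero only on edges inside $S_0$. There it gives a bounded term, which is $o(1)$ on the tubes. Up to these errors, on a tube from $I$ to $J$,
\begin{equation}\label{main}
G_{ab}=(\phi^{IJ})'(u)\Big[p_a-p_b+\sum_A\vartheta_A\sum_Hp_H\nabla_{ab}\chi_{A,H}\Big].
\end{equation}
On tubes inside a single island, $G=0$.

For edges inside $S_0$, the gradient $G$ is uniformly bounded and the averaging rule applies.

For an edge touching $S_\star$, we have $p_a=p_b$, and only the terms $\nabla_{ab}\chi_{A,H}$ remain. Such a term vanishes unless the edge is disjoint from $A$ and the coordinates of $\xi$ outside $\bar A$ are bounded. In particular, the ground endpoints hold boundedly many particles. For bounded $j$ we have $(d+j)w(j)\sim d\,w(0)$. So the averaging rule extends to these endpoints, with $m=1$ and with the endpoints counted as unoccupied in $\omega$.

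In both cases, any further ground site holding a bounded positive number of particles costs a factor $O(d)$. So in the limit each other ground site is empty or has $U_z>0$. The factor $\vartheta_A$ forces all clusters in $A$ to be occupied, and the finite support of $\chi_{A,H}$ forces all other clusters to be unoccupied. Thus only the term $A=A(U)$ survives in \eqref{main}, and
\[
\limsup\theta_3D_N(F)\le\frac1\ks\sum_{(I,J)}|I||J|\;
\mathbf E\Big[\cH\Big(p,\vartheta_A\sum_Hp_H\chi_{A,H}\Big)\Big]\int_0^1\frac{(\phi^{IJ})'^{\,2}}{u(1-u)}\,du .
\]
As $\eps\to0$, we have $\vartheta_A\to1$ almost surely. Letting $\delta\to0$ and using \eqref{six} gives (U).

\subsection{Proofs of Theorem \ref{t:third}, Corollary \ref{c:mean} and Proposition \ref{p:ex}}

Theorem \ref{t:third} follows from the last two subsections and Lemma \ref{l:mosco}.

\begin{proof}[Proof of Corollary \ref{c:mean}]
The mean time equals $\mu_N[h]/\Capac$, where $h$ is the equilibrium potential between the two sets and $\Capac=D_N(h)$; see \cite{BdH}. Proposition \ref{p:cond} gives $\mu_N[h]\to|I|/\ks$. Condition (L) gives
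\[
\liminf\theta_k\Capac\ge\ks^{-1}\sum_{J\ne I}K_k(I,J).
\]
Our test functions for $f=\1_I$ converge uniformly on the metastable sets. After a small dilation and a truncation, they have the boundary values required in the Dirichlet principle. This gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex}]
(a) Let $m$ denote the common value on $S_0$. Order the islands as $1,4,7$. Then
\[
Q_{S_\star}(1,p,0)=\frac{(1-p)^2+p^2}{(1-m)^2},
\]
whose minimum is $q_0=\frac12(1-m)^{-2}$. Therefore
\[
K_3^\beta(\{1\},\{7\})=6\big[e^{-\beta}Q_{\{1,7\}}(1,\tfrac12,0)+(1-e^{-\beta})\,q_0\big].
\]
For $A=\{1,7\}$, the function $\chi=t\,\1\{(\rho_3,\rho_4,\rho_5)=(1,0,0)\}$ gives $\cH=q_0-t+O(t^2)$. So $Q_{\{1,7\}}(1,\frac12,0)<q_0$, and (a) follows.

(b) Here $A=S_\star$ always, $\bar A=S$, and $Q_A(1,0)=q$. So Theorem \ref{t:third} gives the first claim.

Now let $d=N^{-2}$ and $n=\eta_1+\dots+\eta_4$. Let $\phi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put
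\[
F=\phi(n/N)-\frac tN\,\phi'(n/N)\,\frac{\eta_1}N\,\1\{\eta_3=0,\ \eta_4=1\},\qquad
\mathcal I[g]=\frac14\int_0^1\frac{g(u)\,\phi'(u)^2}{u(1-u)}\,du .
\]
We compute the contribution of each edge to \eqref{scaled}. The edge $\{5,6\}$ gives $0$.

By the averaging rule, the edge $\{4,5\}$ gives
\[
\mathcal I\Big[3q-2tu\,c_{45}\frac{1-m_4}{1-m_5}+O(t^2u^2)\Big].
\]
On the edge $\{3,4\}$ only $\xi_3=\xi_4=0$ matters, and the limit is $\mathcal I[c_{34}t^2u^2]$.

On the edges $\{1,2\}$ and $\{2,3\}$ only $\xi_3=0$, $\xi_4=1$ matters. By \eqref{tail} we may take $\xi_5=0$. With $u=n/N$, we then have
\[
\lambda_N(\xi)\sim\frac{m_4\,w(\xi_1)w(\xi_2)}{4(1-u)} .
\]
On $\{1,2\}$ we have $|G|=t|\phi'|/N$. Summing over $\xi_1+\xi_2=n-1$ and over $n$ gives $\mathcal I[c_{12}m_4t^2u^2]$. On $\{2,3\}$ we have $|G|=t|\phi'|\xi_1/N$. Each of the $O(N^2)$ terms is $O(d/N)$, so the total is $O(dN)=o(1)$.

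Thus $\limsup\theta_3D_N(F)\le\mathcal I[3q-c_1tu+c_2t^2u^2]$, where $c_1,c_2>0$ do not depend on $\phi$ or $t$. Take $t=c_1/(2c_2)$ and let $\phi'$ approach $6u(1-u)$. Condition (L) then gives $K_3/4<18q/4$.
\end{proof}

\section{Exponentially small diffusion parameter}\label{s7}

\begin{proof}[Proof of Theorem \ref{t:exp}]
We first prove the bounds on $\Gamma$. A sequence of moves without spectators carries all the particles along a path of the graph, one edge at a time. Its maximal height is therefore at least $\Gamma_1$. Any other sequence has maximal height at least $\gamma$. Carrying the particles from $x$ to $y$ one by one gives height at most $2\gamma+O(1/n)$. This proves the bounds. It also shows that $\Gamma_n=\Gamma_1$ for all $n$ when $\gamma\ge\max V$.

Next we show that $\Gamma_N\to\Gamma$. Take an optimal sequence for $n$ particles and label the particles. Replace each of them by a group of $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$ particles, with $N$ particles in total. Move each group one particle at a time. The spectators are unchanged, and the heights increase by at most $O(n/N)$. Hence $\limsup_N\Gamma_N\le\Gamma_n$ for every $n$, and so $\Gamma_N\to\Gamma$.

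Since $N^d\to1$, \eqref{w} shows that a move with $s$ spectators has conductance
\[
Z_N^{-1}\pi(\xi)\,c_{ab}(d+\xi_a)(d+\xi_b)=N^{O(1)}\,d^{1+s}e^{-V\cdot\xi}.
\]
Let $b_N$ be the largest number such that $Ne_x$ and $Ne_y$ are joined by moves of conductance at least $b_N$. Then $b_N=d\,e^{-N\Gamma(x,y)+o(N)}$. For finite $\gamma$ this holds because $s$ is bounded. For $\gamma=\infty$ it follows from the first paragraph, applied with $-N^{-1}\log d$ in place of $\gamma$.

The graph on $E_N$ has polynomially many edges, so the usual bottleneck bounds \cite{BdH} give
\[
\Capac(Ne_x,Ne_y)=N^{O(1)}b_N .
\]
For the lower bound, restrict the Dirichlet form to an optimal self-avoiding path. For the upper bound, test with the indicator of the set reached from $Ne_x$ by moves of conductance greater than $b_N$.

Finally, $\E_{Ne_x}[\tau_{Ne_y}]=\mu_N[h]/\Capac(Ne_x,Ne_y)$, where $h$ is the equilibrium potential. By Proposition \ref{p:cond}, $1\ge\mu_N[h]\ge\mu_N(Ne_x)\to1/\ks$. The theorem follows.
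\end{proof}

\end{document}
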